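\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cof}{Cof}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem*{Definition}{Definition}

\title{Static elastic bodies in general relativity\\ with strong fields and no symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Static weak solutions of the Einstein equations coupled to nonlinear elasticity are constructed with no symmetry assumption and no smallness assumption on the gravitational field or the strain. For a large class of polyconvex materials, every static spacetime whose matter satisfies one strict pointwise inequality can be turned into an exact solution by a $C^1$-small change of the metric inside the matter. The vacuum region is left untouched. For a causal material obeying the dominant energy condition, this gives non-spherical stars with mass-to-radius ratio arbitrarily close to $3/8$. In weak fields it gives bodies of any shape. The non-symmetric solutions of Andersson, Beig and Schmidt, by contrast, are small perturbations of a relaxed body in flat spacetime.
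\end{abstract}

\section{Introduction}

A fluid star at rest is round, in Newton's theory and, under suitable hypotheses, in Einstein's~\cite{Mas}. A solid supports shear and need not be round. This is one reason for the interest in elastic models of neutron stars~\cite{CQ,ANPR}.

In Newtonian gravity, Beig and Schmidt~\cite{BS} constructed static elastic bodies near the relaxed state. Calogero and Leonori~\cite{CL} removed the restriction on the size of the deformation by minimizing the energy. Their minimizers satisfy the spatial form of the equilibrium equations. They left open the material form, a well-known problem even without gravity~\cite{Ball}, and the regularity of the free boundary. In general relativity, strongly gravitating elastic bodies are known in spherical symmetry~\cite{Park,KS,AC,ANPR}. Without symmetry, the only existence results known to us are the theorem of Andersson, Beig and Schmidt~\cite{ABS} and its extensions, such as~\cite{AS}. These require a weak field and a nearly relaxed body. In this article we remove both restrictions, within a class of weak solutions.

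We use units in which $G=c=1$. A static spacetime $-N^2dt^2+g$ on $\R\times\R^3$ solves the Einstein equations with energy density and Cauchy stress
\begin{equation}\label{einstein}
\rho[g]=\frac{R_g}{16\pi},\qquad
\sigma[g,N]=\frac1{8\pi}\Big(\frac{\nabla^2N-(\Delta_gN)g}{N}-\mathrm{Ric}_g+\frac12R_g\,g\Big).
\end{equation}
These expressions are linear in the second derivatives. Hence they define distributions when $(g,N)\in C^1$, and they are continuous under $C^1$ convergence. Tensors are written in the orthonormal frame formed by the columns of the matrix $g^{-1/2}$.

The reference body $\B\subset\R^3$ is a bounded, connected, open set with smooth boundary. For a deformation $\psi:\overline\B\to\R^3$ we put
\[
F(X)=g(\psi(X))^{1/2}\,\nabla\psi(X),\qquad J=\det F,\qquad H=\cof F.
\]
The material is described by its energy $W(F)$ per unit reference volume, rest mass included. Its Kirchhoff and Cauchy stresses are $\hat\tau(F)=DW(F)F^T$ and $\hat\sigma(F)=\hat\tau(F)/J$.

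\begin{Definition}[{\bf Static elastic body}]
Let $r>3$. A triple $(g,N,\psi)$ is a static elastic body of class $r$ if $g$ is a $C^1$ metric, $N>0$ is $C^1$, and the following hold.
\begin{itemize}
\item $\psi$ is a homeomorphism of $\overline\B$ onto the closure of a domain $\Omega$ with $C^1$ boundary, $\psi$ and $\psi^{-1}$ are in $W^{1,r}$, and $J>0$ a.e.
\item The distributions $\rho=\rho[g]$ and $\sigma=\sigma[g,N]$ belong to $L^r(\R^3)$, vanish outside $\Omega$, and satisfy
\begin{equation}\label{const}
\rho\circ\psi=W(F)/J,\qquad \sigma\circ\psi=\hat\sigma(F)\quad\text{a.e. in }\B.
\end{equation}
\item For all vector fields $\xi\in C^1_c(\R^3)$,
\begin{equation}\label{equil}
\int_{\R^3}\big(N\,\sigma:\nabla\xi+\rho\,dN(\xi)\big)\,d\mathrm{vol}_g=0.
\end{equation}
\end{itemize}
\end{Definition}

Equation~\eqref{equil} expresses equilibrium together with vanishing traction on $\partial\Omega$. By density it holds for $\xi=\phi\circ\psi^{-1}$ with $\phi\in C^1(\overline\B)$. The material form of the equations is therefore satisfied as well.

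We prove three results.
\begin{enumerate}
\item Any static spacetime whose energy density is large enough, compared with the elastic energy and the stress mismatch of a trial deformation, is a $C^1$ limit of static elastic bodies with the same exterior.
\item Any smooth ball-like reference shape, suitably scaled, is the relaxed shape of strongly relativistic stars. Their surface and exterior field need not be spherical.
\item In weak fields, any smooth embedding of the body is approximated by static elastic bodies.
\end{enumerate}

The method is convex integration. M\"uller and \v Sver\'ak~\cite{MS} and Sz\'ekelyhidi~\cite{Sz} used it for elliptic systems with specially constructed integrands. Laminates with unbounded support are due to Faraco~\cite{Far}, see also~\cite{KMSX}. The use of a stress defect and a prescribed energy comes from the work on the Euler equations in~\cite{DS,CS}, and the local flexibility of scalar curvature goes back to Lohkamp~\cite{Loh}. Two further ingredients are needed here. First, an arbitrary stress defect of a \emph{given} material can be absorbed by thin sheared layers and compressed sheets, at an energy cost linear in the defect. Second, the metric and the lapse serve as local potentials for stress and energy, so that no elliptic equation has to be solved.

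The solutions have fine microstructure and are far from unique. Their stress is in $L^r$ for a prescribed finite $r$, and is not claimed to be bounded. We make no assertion about stability or minimality. The results are stated in Section~\ref{main} and proved in Section~\ref{proofs}.

\section{Preliminaries and main results}\label{main}

Let $\mathbb M^3$ be the space of $3\times3$ matrices with the Euclidean norm, and let $\mathbb M^3_+$ be the set of those with positive determinant. For a unit vector $n$ we write $\Pi_n=I-n\otimes n$. We assume that
\[
W(F)=u(F)+v(\cof F)+\Gamma(\det F),
\]
and that the following hold for some $K\ge1$.
\begin{itemize}
\item[(w1)] $u,v:\mathbb M^3\to[0,\infty)$ are convex, $C^1$ on $\mathbb M^3_+$, and invariant under $A\mapsto QA$ for $Q\in O(3)$. The function $\Gamma:(0,\infty)\to(0,\infty)$ is convex and $C^1$.
\item[(w2)] $|A||Du(A)|\le K(1+u(A))$, $\ |A||Dv(A)|\le K(1+v(A))$, $\ |z\Gamma'(z)|\le K(1+\Gamma(z))$.
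\item[(w3)] $u(A)\ge|A|/K-K$, and $-z\Gamma'(z)\ge\Gamma(z)/K$ for $z\le1/K$.
\end{itemize}
The material need not be isotropic, and $v=0$ is allowed. The letter $C$, the symbol $\lesssim$ and the notation $O(\cdot)$ refer to constants that depend only on $W$, unless we say otherwise. Put
\[
M(F)=1+W(F),\qquad M_0(F)=1+u(F)+v(H),\qquad q(z)=-z\Gamma'(z).
\]
By (w1) the matrices $\Sigma_u=Du(F)F^T$ and $\Sigma_v=Dv(H)H^T$ are symmetric, and differentiation gives
\begin{equation}\label{tau}
\hat\tau(F)=\tau^0(F)-q(J)I,\qquad \tau^0(F)=\Sigma_u+(\tr\Sigma_v)I-\Sigma_v .
\end{equation}

\begin{Lemma}\label{basic}
The following hold.
\begin{itemize}
\item[\rm(i)] $|\hat\tau|+|q(J)|\lesssim M$ and $|\tau^0|\lesssim M_0\lesssim(1+|F|)^{2K}$. Moreover $|Du|\lesssim(1+u)^{1-1/K}$, and likewise for $v$.
\item[\rm(ii)] $M(AF)/M(F)$ is bounded when $A$ ranges over a compact subset of $\mathbb M^3_+$.
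\item[\rm(iii)] $q(z)\to\infty$ as $z\to0$. Moreover $|F|\lesssim M$ and $|F^{-1}|+J+J^{-1}\lesssim M^{K+3}$.
\item[\rm(iv)] $\Gamma(z)\lesssim M(F)+|q(z)|$ for $0<z\le J$.
\end{itemize}
\end{Lemma}
\begin{proof}
Integrating (w2) along rays gives $1+u(A)\lesssim(1+|A|)^K$, and the same for $v$. Together with (w2) and the local Lipschitz continuity of convex functions, this yields (i). For (ii), apply Gr\"onwall's inequality to $\frac d{dt}M(A_tF)=\hat\tau(A_tF):\dot A_tA_t^{-1}$ along a path from $I$ to $A$. Integrating (w3) gives $\Gamma(z)\gtrsim z^{-1/K}$ for small $z$, whence (iii). Finally, (iv) follows from (w3) if $z\le1/K$, and from the convexity of $\Gamma$ on $[1/K,J]$ otherwise.
\end{proof}

\subsubsection*{Main results}

Let $\Omega$ be a bounded domain with $C^1$ boundary. A \emph{background} over $\Omega$ is a metric and a positive lapse $(g_0,N_0)\in C^1\cap W^{2,2}_{\rm loc}(\R^3)$, of class $C^2$ in $\Omega$, such that $\rho_0=\rho[g_0]$ and $\sigma_0=\sigma[g_0,N_0]$ vanish outside $\Omega$ and extend continuously from $\Omega$ to $\overline\Omega$. No constitutive law is imposed. Every background satisfies~\eqref{equil}, by the Bianchi identity and mollification.

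\begin{Theorem}\label{T1}
Let $W$ satisfy (w1)--(w3). There is a constant $C_0$, depending only on $W$, with the following property. Let $(g_0,N_0)$ be a background over $\Omega$, and let $\psi_0:\overline\B\to\overline\Omega$ be an orientation-preserving $C^1$ diffeomorphism such that
\begin{equation}\label{sub}
\rho_0\circ\psi_0>\frac{W(F_0)}{J_0}+C_0\,\big|\sigma_0\circ\psi_0-\hat\sigma(F_0)\big|\qquad\text{on }\overline\B .
\end{equation}
Then for all $r>3$ and $\eta>0$ there is a static elastic body $(g,N,\psi)$ of class $r$ such that $(g,N)=(g_0,N_0)$ outside $\Omega$, $\psi=\psi_0$ on $\partial\B$, and
\[
\|g-g_0\|_{C^1}+\|N-N_0\|_{C^1}+\|\psi-\psi_0\|_{C^0}<\eta .
\]
\end{Theorem}

Asymptotic flatness, the ADM mass and all multipole moments are thus inherited from the background. Some restriction like~\eqref{sub} is necessary. Indeed $\inf W>0$, so every static elastic body satisfies $|\sigma|\lesssim\rho$, and this inequality passes to $C^1$ limits.

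For $0<\cC<4/9$, consider the Schwarzschild metric of mass $\cC$ outside the sphere of areal radius $1$. In isotropic coordinates this region has the form $\{|x|\ge a\}$. A \emph{$\delta$-exterior of compactness $\cC$} is a static vacuum solution on $\{|x|\ge a\}$ which is $C^2$ up to the boundary and lies within $\delta$ of this metric in $C^2(\{a\le|x|\le2a\})$.

\begin{Theorem}\label{T2}
Assume in addition that $z^s\Gamma(z)$ has a finite positive limit as $z\to0$, for some $s>0$. Let $\overline\B$ be diffeomorphic to a closed ball, and let
\[
0<\cC<\frac{2s(1+2s)}{(1+3s)^2}.
\]
Then there are $\delta,\eps_0>0$ such that the following holds. For every $\eps<\eps_0$, every $r>3$ and every $\delta$-exterior of compactness $\cC$, there is a static elastic body of class $r$ with reference body $\eps\B$ whose vacuum region is a constant rescaling of that exterior.
\end{Theorem}

Here the small size of the body does not weaken the field. The ratio of mass to radius is close to $\cC$, while the compression becomes arbitrarily large as $\eps\to0$. Pulling back the Schwarzschild metric by diffeomorphisms near the identity, we obtain stars bounded by any sufficiently small smooth perturbation of the sphere. The Zipoy--Voorhees metrics give exteriors with non-zero quadrupole moment. The upper bound on $\cC$ equals $3/8$ for $s=1$, which places the surface inside the photon sphere. It tends to Buchdahl's value $4/9$ as $s\to\infty$.

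\begin{Theorem}\label{T3}
Let $W$ satisfy (w1)--(w3). Let $\psi_*:\overline\B\to\R^3$ be any smooth orientation-preserving embedding, and let $r>3$ and $\eta>0$. For all small $\eps>0$ there is an asymptotically flat static elastic body of class $r$ with reference body $\eps\B$ such that, on $\overline\B$ and on $\R^3$ respectively,
\[
|\eps^{-1}\psi(\eps X)-\psi_*(X)|<\eta,\qquad |g-I|+|N-1|<\eta .
\]
\end{Theorem}

\subsubsection*{Examples of stored energy functions}

Conditions (w1)--(w3) hold for the Ogden materials of~\cite{CL} with constant coefficients and a power-law volumetric term:
\[
W(F)=m+\sum_ia_i|F|^{\gamma_i}+\sum_jb_j|\cof F|^{\delta_j}+c_1J^{-s}+c_2J^{s'} .
\]
Here $m,a_i,c_1,s>0$, $\ b_j,c_2\ge0$ and $\gamma_i,\delta_j,s'\ge1$. Compressible neo-Hookean and Mooney--Rivlin materials are included.

Linear growth of $u$ is allowed, and this matters in relativity. Consider
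\begin{equation}\label{causal}
W(F)=m+\sqrt3\,s\,c_1|F|+c_1J^{-s},\qquad 0<s\le1 .
\end{equation}
Then $\hat\tau(I)=0$. The eigenvalues of $\hat\tau=s c_1(\sqrt3\,FF^T/|F|-J^{-s}I)$ are at most $W$ in modulus, so the dominant energy condition holds at every strain.

The sound speeds are at most $1$ as well. By~\cite{Car}, this amounts to
\[
D^2W(F)[\xi\otimes F^Tn,\xi\otimes F^Tn]\le W-\xi\cdot\hat\tau\xi\qquad\text{for all unit vectors }\xi,n.
\]
For the term $J^{-s}$ this follows from $s(s+1)\le1+s$. For the term $|F|$ it reads
\[
B_{nn}B_{\xi\xi}-B_{\xi n}^2\le(\tr B-B_{nn})(\tr B-B_{\xi\xi}),\qquad B=FF^T.
\]
Rotate $n,\xi$ by a right angle in their plane, obtaining $n',\xi'$. The left side is unchanged, so it is at most $B_{n'n'}B_{\xi'\xi'}$, which is at most the right side. Thus~\eqref{causal} with $s=1$ is a causal material to which Theorem~\ref{T2} applies for all $\cC<3/8$.

\section{Proof of the main results}\label{proofs}

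\subsection{Proof of Theorem~\ref{T1}}

\subsubsection*{Laminates}

A \emph{state} is a triple $z=(F,\tau,e)$ with $F\in\mathbb M^3_+$, $\tau$ symmetric and $e\in\R$. Later we take $\tau=J\sigma$ and $e=J\rho$. The \emph{defects} of a state are
\[
D=\tau-\hat\tau(F),\qquad E=e-W(F),
\]
so that~\eqref{const} means $D=0$, $E=0$. We say that $z$ \emph{splits} into $z_1,z_2$ if $z=\theta_1z_1+\theta_2z_2$ is a convex combination and, for some unit vector $n$ and vectors $c_1,c_2$,
\[
F_i=(I+c_i\otimes n)F,\qquad \tau_in=(1+c_i\cdot n)\,\tau n .
\]
The second condition says that the traction $\sigma n$ does not jump. A \emph{laminate} with barycenter $z$ is a probability measure obtained from the Dirac mass at $z$ by finitely many splittings. Since $e$ is unconstrained, we first work with pairs $(F,\tau)$. Two facts follow directly from the definition.
\begin{itemize}
\item[(S1)] Suppose that $F_1=(I+c\otimes n)F\in\mathbb M^3_+$, $\ \tau_1n=(1+c\cdot n)\tau n$, $\ \mu>0$ and $\mu\,c\cdot n<1$. Then $(F,\tau)$ splits into $(F_1,\tau_1)$, with weight $\mu/(1+\mu)$, and $((I-\mu c\otimes n)F,\ \tau+\mu(\tau-\tau_1))$.
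\item[(S2)] If $\tau=\sum\theta_i\tau_i$ is a finite convex combination and the matrices $\tau_i-\tau$ have a common null vector, then $\sum\theta_i\delta_{(F,\tau_i)}$ is a laminate.
\end{itemize}
We measure the size of a pair by
\[
\ell(F,\tau)=M(F)+|\tau|+L(1+|F|)^{2K},
\]
where $L\ge1$ is a large parameter to be fixed later.

\begin{Lemma}\label{adjust}
Let $\eta$ be small, $\ell(F,\tau)\lesssim T$, $|A-I|\le\eta$ and $|\tau'-\tau|\lesssim\eta T$. Then $(F,\tau)$ is the barycenter of a laminate which gives mass at least $1-C\eta$ to $(AF,\tau')$ and whose atoms all satisfy $\ell\lesssim T$.
\end{Lemma}
\begin{proof}
By the inverse function theorem, $A$ is a product of three matrices $I+c_i\otimes e_i$ with $|c_i|\lesssim\eta$. For each non-trivial factor apply (S1) with $\tau_1=(1+c_i\cdot e_i)\tau$ and $\mu=1/(2|c_i|)$, and continue with the first pair. This leads to $(AF,(\det A)\tau)$. Now $\tau'-(\det A)\tau$ is a sum of three symmetric matrices of rank at most one and size $O(\eta T)$. Add them one at a time, using (S1) with $c=0$ and $\mu=1/\eta$. Each of the six steps leaves behind mass $O(\eta)$, at a pair with $\ell\lesssim T$ by Lemma~\ref{basic}(ii).
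\end{proof}

The next lemma splits off a thin, strongly sheared layer on which the constitutive law holds exactly. The layer is under tension and removes that tension from the remaining material. Set
\[
\Theta=L^{1/(2K)}T .
\]
The notation $o(\cdot)$ refers to the limit $L\to\infty$. It is uniform in everything except the parameters $\eps$ and $\Lambda$.

\begin{Lemma}\label{slip}
Let $0<\eps<1\le\Lambda$ and $\ell(F,\tau)\le\Lambda T$. Suppose that $\tau n_0=-\varpi n_0$ with $|n_0|=1$ and $\varpi\ge q(J)+\eps T/2$, and that the other two eigenvalues of $\tau$ differ from $-\varpi$ by at least $\eps T/2$. Let $a_0\perp n_0$ be a unit vector.

If $L$ is large, there are $b\in[0,1]$ and $k=o(T)$, with $k\gtrsim1/|F^{-1}|$, such that the following holds for every $\lambda\in(0,\Lambda]$, with $\delta=\lambda k$. The pair $(F,\tau)$ splits into a pair $(F_*,\hat\tau(F_*))$ with $M(F_*)\le2\Theta$ and weight at most $2\delta/\Theta$, and a pair $(F',\tau')$ with
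\begin{align*}
F'&=(I-\lambda\,a_0\otimes n_0+R)F,\qquad R=o(1),\qquad 1\le J'/J\le1+2\delta/\Theta,\\
\tau'&=\tau-\delta\big(b\,\Pi_{n_0}+(1-b)\,a_0\otimes a_0\big)+o(\delta).
\end{align*}
If moreover $|\Pi_{n_0}H|\le2|H^Ta_0|$, then $|R|\lesssim\delta/(\eps T)$.
\end{Lemma}

\begin{proof}
\emph{Step 1: the layers.} For orthonormal $a,n$, $\ \gamma\ge0$ and $j\in(0,1]$, put
\[
c=\gamma a-(1-j)n,\qquad F_*=(I+c\otimes n)F.
\]
Then $\det F_*=jJ$ and $H_*=\cof F_*=(jI-n\otimes c)H$. Hence
\begin{equation}\label{rows}
\begin{gathered}
|\Pi_aF_*|\le|F|,\qquad F_*^Tn=jF^Tn,\qquad F_*^Ta=F^Ta+\gamma F^Tn,\\
\Pi_nH_*=j\,\Pi_nH,\qquad H_*^Tn=H^Tn-\gamma H^Ta .
\end{gathered}
\end{equation}
As a function of $\gamma$, $M_0(F_*)$ is convex, is $o(T)$ at $\gamma=0$, and tends to infinity. So there is a unique $\gamma>0$ with $M_0(F_*)=\Theta$, and it depends continuously on $(a,n,j)$. We always take this $\gamma$, and we evaluate $Du,\Sigma_u$ at $F_*$ and $Dv,\Sigma_v$ at $H_*$. Since $(1+|F|)^{2K}\le\Lambda T/L$, Lemma~\ref{basic}(i) gives
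\[
\omega:=|Du||F|+|Dv||H|\lesssim(1+|F|)^2\,\Theta^{1-1/K}=o(T).
\]

Let $\alpha=\tr\Sigma_u$ and $\beta=\tr\Sigma_v$. Since $u$ is convex and even, $\alpha\ge u(F_*)-u(0)\ge0$, and similarly for $\beta$. With (w2) this gives $\Theta/2\le\alpha+\beta\lesssim\Theta$. By~\eqref{rows},
\[
|\Sigma_u\Pi_a|\le\omega,\qquad |\Sigma_un|\le j|Du||F^Tn|,\qquad|\Sigma_v\Pi_n|\le j|Dv||\Pi_nH| .
\]
Both $\Sigma_u$ and $\Sigma_v$ are symmetric, and $(\beta I-\Sigma_v)n=\tr(\Sigma_v\Pi_n)\,n-(\Sigma_v\Pi_n)^Tn$. Writing $t=\tau^0(F_*)n/j$, we obtain from~\eqref{tau}
\begin{equation}\label{layer}
\tau^0(F_*)=\alpha\,a\otimes a+\beta\,\Pi_n+O(\omega),\qquad |t|\lesssim|Du||F^Tn|+|Dv||\Pi_nH|\le\omega .
\end{equation}

Put $k=(\alpha+\beta)/\gamma$ and $b=\beta/(\alpha+\beta)$. From $\alpha+\beta\lesssim(1+\gamma)\omega$ we get $1/\gamma=o(1)$ and $k=o(T)$. By (w3), $\gamma|F^Tn|\le|F_*|+|F|\lesssim\Theta$, and so $k\gtrsim1/|F^{-1}|$. Finally,~\eqref{rows} and (w2) give
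\begin{equation}\label{ratio}
|Du||F^Tn|+|Dv||H^Ta|\lesssim(\Theta+\omega)/\gamma\lesssim k .
\end{equation}

\emph{Step 2: matching the traction.} We need $\hat\tau(F_*)n=j\tau n$, that is,
\[
Y:=\tau n+\frac{q(jJ)}{j}\,n-t=0 .
\]
Complete $n_0$ to an orthonormal eigenbasis $f_1,f_2,n_0$ of $\tau$. For $x\in[-x_0,x_0]^2$, let $n$ and $a$ be the unit vectors in the directions of $n_0+x_1f_1+x_2f_2$ and $\Pi_na_0$. Choose $x_0$, depending only on $\eps$ and $\Lambda$, so small that $|n\cdot\tau n+\varpi|\le\eps T/4$. Choose $j_0\in(0,1)$ with $q(j_0J)/j_0>|\tau|+T$.

Since $t=o(T)$, the function $Y\cdot n$ is negative at $j=1$ and positive at $j=j_0$. Moreover
\begin{equation}\label{tilt}
f_i\cdot\Pi_nY=(f_i\cdot n)\,(f_i\cdot\tau f_i-n\cdot\tau n)-f_i\cdot\Pi_nt .
\end{equation}
The second factor in the first term has constant sign and modulus at least $\eps T/4$. Hence~\eqref{tilt} has opposite signs on the faces $x_i=\pm x_0$. By the Poincar\'e--Miranda theorem these three functions have a common zero in $[-x_0,x_0]^2\times[j_0,1]$, and there $Y=0$. At this point~\eqref{tilt} gives
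\begin{equation}\label{angle}
|a-a_0|\lesssim|n-n_0|\lesssim|t|/(\eps T)=o(1).
\end{equation}
Also $|q(jJ)|\lesssim\Lambda T$. By Lemma~\ref{basic}(iv), $\Gamma(jJ)=o(\Theta)$, and therefore $M(F_*)\le2\Theta$.

\emph{Step 3: the splitting.} Apply (S1) with $\mu=\lambda/\gamma=\delta/(\alpha+\beta)\le2\delta/\Theta$. Then $J'/J=1+\mu(1-j)$ and $|R|\lesssim\lambda|n-n_0|+\mu=o(1)$. The terms $\mu\tau$, $\mu q(jJ)$ and $\mu\omega$ are $o(\delta)$, so the formula for $\tau'$ follows from~\eqref{layer} and~\eqref{angle}.

If $|\Pi_{n_0}H|\le2|H^Ta_0|$, then $|\Pi_nH|\le2|H^Ta|+C|n-n_0||H|$. Now~\eqref{layer},~\eqref{ratio} and~\eqref{angle} give
\[
\eps T|n-n_0|\lesssim k+\omega|n-n_0| .
\]
Since $\omega=o(T)$, we get $|n-n_0|\lesssim k/(\eps T)$, and so $|R|\lesssim\delta/(\eps T)$.
\end{proof}

\subsubsection*{Removing the defects}

We first absorb a defect of the form $T\Pi_n$. It is essential that the remaining defect ends up at pairs of size $O(T)$, with a constant independent of $\eps$.

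\begin{Lemma}\label{absorb}
Let $\eps$ be small and $L\ge L(\eps)$. Suppose that $\ell(F,\tau)\lesssim T$ and $|D-T\Pi_n|\le\eps T$. Then $(F,\tau)$ is the barycenter of a laminate $\nu$ such that
\[
\int M\,d\nu\lesssim T,\qquad\int|D|\,d\nu\lesssim\eps T,
\]
at least half of the mass lies on pairs with first component $F$, and every atom satisfies either $\ell\lesssim T$, or $D=0$ and $M\le2\Theta$.
\end{Lemma}

\begin{proof}
Use an orthonormal basis with $e_3=n$, and put
\[
\tau_1=-q(J)I-\eps T\diag(1,2,3).
\]
Since $|\tau^0(F)|\lesssim T/L$, Lemma~\ref{adjust} moves all but $O(\eps)$ of the mass to $(F,\tau_1+T\Pi_n)$. We now apply Lemma~\ref{slip} repeatedly, always continuing with the pair $(F',\tau')$.

\emph{Step 1: removing $T\Pi_n$.} Write the current pair as
\[
(AF,\ \tau_1+S\,\Pi_n+Z),\qquad Z:\Pi_n=0 .
\]
Initially $A=I$, $S=T$ and $Z=0$. We proceed as long as $S>0$, and maintain the bounds
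\begin{equation}\label{boot}
|Z|\le\eps^2T,\qquad|A|\le A_\eps,\qquad1\le\det A\le1+o(1),
\end{equation}
where $A_\eps$ depends only on $\eps$ and is determined below.

Under~\eqref{boot} we have $\ell\le\Lambda T$ for some $\Lambda=\Lambda(\eps)$. Convexity of $\Gamma$ gives
\begin{equation}\label{qq}
q(J\det A)\le q(J)\det A\le q(J)+o(T).
\end{equation}
So Lemma~\ref{slip} applies to the lowest eigenvalue of the current stress. Its eigenvector $n_0$ satisfies $|n_0-n|\lesssim|Z|/(\eps T)$.

By continuity there is an orthonormal pair $a_1,a_2\perp n_0$ with $|\cof(AF)^Ta_1|=|\cof(AF)^Ta_2|$. Each of $\pm a_1,\pm a_2$ then satisfies the last hypothesis of Lemma~\ref{slip}. The two matrices $a_i\otimes a_i-\frac12\Pi_{n_0}$ have sum zero. We can therefore choose $a_0$ among these four vectors so that
\[
Z:\big(a_0\otimes a_0-\tfrac12\Pi_{n_0}\big)\ge0,\qquad (A^Ta_0)\cdot(A^Tn_0)\ge0 .
\]
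Take $\lambda=k/T$, so that $\delta=\lambda^2T=o(T)$. Note that
\[
Z:\Pi_{n_0}=Z:(\Pi_{n_0}-\Pi_n)=O\big(|Z|^2/(\eps T)\big).
\]
Expanding the squares and using the two sign conditions, we find that the new pair satisfies
\[
|A'|^2\le\Big(1+\frac{C\delta}{\eps T}\Big)|A|^2,\qquad
|Z'|^2\le\Big(1+\frac{C\delta}{\eps T}\Big)|Z|^2+o(\delta T),\qquad
\frac\delta3\le S-S'\le2\delta .
\]
Here $C$ is independent of $\eps$ and $\Lambda$.

The last inequality shows that the sum of the numbers $\delta$ never exceeds $4T$. Consequently
\[
|A|^2\le3e^{4C/\eps}=:A_\eps^2,\qquad Z=o(T),\qquad 1\le\det A\le e^{8T/\Theta}.
\]
Thus~\eqref{boot} persists if $L$ is large. Since $\delta=k^2/T$ and $k\gtrsim1/|(AF)^{-1}|$, the numbers $\delta$ are bounded below. After finitely many steps $S\le0$, and we have reached a pair $(AF,\tau_1+o(T))$.

\emph{Step 2: restoring $F$.} The matrix $(\det A)^{1/3}A^{-1}$ lies in a compact subset of $SL(3)$ depending only on $\eps$. By Gaussian elimination, it is a product of elementary shears $I\pm\lambda\,e_i\otimes e_l$, $i\ne l$, whose number and size are bounded in terms of $\eps$.

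Apply Lemma~\ref{slip} once for each factor, with $n_0=e_l+o(1)$ and $a_0=\mp e_i+o(1)$. This is possible by~\eqref{qq}, because the eigenvalues of the current stress are $-q(J)-l\eps T+o(T)$, $l=1,2,3$. Each application changes the stress by $o(T)$. We arrive at $((I+o(1))F,\ \tau_1+o(T))$. Lemma~\ref{adjust} then moves all but $o(1)$ of this mass to $(F,\tau_1)$, where $|D|\lesssim\eps T$.

The layers have $D=0$, $M\le2\Theta$ and total weight at most $10T/\Theta=o(1)$. The atoms left behind by Lemma~\ref{adjust} have $\ell\lesssim T$ and total weight $O(\eps)$. All the assertions follow.
\end{proof}

Negative defects are reduced to the preceding case by means of compressed sheets. The outcome is the following contraction property.

\begin{Proposition}\label{cycle}
There is $C_0\ge1$, depending only on $W$, such that for every $r\ge1$ there are $L$ and $C_1$ with the following property. Put
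\[
\cO_0=\{z:E>C_0|D|\},\qquad \cL(z)=(\ell(F,\tau)+E)^rE .
\]
Every $z\in\cO_0$ is the barycenter of a laminate $\nu$ with atoms in $\cO_0$ such that
\begin{equation}\label{contract}
\int\cL\,d\nu\le\tfrac12\cL(z),\qquad
\int\big(M(F')^r+|F'-F|\big)\,d\nu(z')\le M(F)^r+C_1\cL(z).
\end{equation}
\end{Proposition}

\begin{proof}
Let $l=\ell(F,\tau)+E$ and $T=\kappa l$. We shall take $\kappa$ large, then $\eps$ small, then $L$ large, all independently of $z$.

\emph{Step 1: two basic laminates.} For a unit vector $n$, Lemma~\ref{absorb} gives a laminate $\nu^+$ with barycenter $(F,\hat\tau(F)+T\Pi_n)$.

Next consider the pair $(F,\hat\tau(F)-Tf\otimes f)$, where $|f|=1$, and choose a unit vector $m\perp f$. We have $q(\min\{J,1/K\})\lesssim l$. So there is $j\in(0,1)$ with $jJ\le1/K$ and $q(jJ)=2T$. Let $\Xi$ be the symmetric matrix with $\Xi m=j\tau^0(F)m$ and $\Pi_m\Xi\,\Pi_m=0$. Define
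\[
F_s=(I-(1-j)\,m\otimes m)F,\qquad \tau_s=-2Tf\otimes f-jq(J)\Pi_f+\Xi .
\]
Then $\tau_sm=j\hat\tau(F)m$. By (S1) with $\mu=1$, our pair splits into $(F_s,\tau_s)$ and
\[
\big((I+(1-j)\,m\otimes m)F,\ \ 2\hat\tau(F)+jq(J)\Pi_f-\Xi\big).
\]
The latter pair has $\ell\lesssim l$. For the sheet $(F_s,\tau_s)$, conditions (w2), (w3) and the inequality $|F_s|\le|F|$ give $T\lesssim M(F_s)\le\ell(F_s,\tau_s)\lesssim T$. Moreover
\[
\tau_s-\hat\tau(F_s)=T_s\Pi_f+O(T/L),\qquad T_s=2T-jq(J)\in[T,3T].
\]
Apply Lemma~\ref{absorb} to the sheet, with $T_s$ in place of $T$, and call the resulting laminate of our pair $\nu^-$.

On the support of $\nu^\pm$ we have $M\lesssim LT$. Furthermore
\begin{equation}\label{blocks}
\int M\,d\nu^\pm\le C_2T,\qquad\int M\,d\nu^-\ge c_2T,\qquad
\int\ell^{\,i}|D|\,d\nu^\pm\le\vartheta\,l^iT\quad(i=0,r),
\end{equation}
where $C_2\ge1$ and $c_2>0$ depend only on $W$, and $\vartheta=C^{r+1}(\kappa^{-1}+\eps\kappa^r)$. By the choice of $\kappa$ and $\eps$ we can make $\vartheta$ as small as we wish. Set $C_0=16C_2$.

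\emph{Step 2: decomposing $D$.} We use (S2), keeping $F$ fixed. In an eigenbasis,
\[
D=\tfrac12\diag(2d_1,0,d_3)+\tfrac12\diag(0,2d_2,d_3).
\]
One more splitting of each term leaves only defects $d\,f\otimes f$ with $|d|\le4|D|$. If $d\le0$, this is a convex combination of $0$ and $-Tf\otimes f$. If $d>0$, we use the identity $f\otimes f=\Pi_n-f'\otimes f'$, where $f,f',n$ are orthonormal.

We obtain a laminate whose atoms are $(F,\hat\tau(F))$ and pairs of the two types in Step 1. The latter have total mass at most $8|D|/T\le1/2$.

\emph{Step 3: using up $E$.} Since $0=\Pi_{e_3}-e_1\otimes e_1-e_2\otimes e_2$, we may also transfer mass $y/T$ from $(F,\hat\tau(F))$ to each of the three corresponding pairs, for any $0\le y\le T/6$. Now replace every pair of the two types by its laminate $\nu^\pm$, and call the result $\nu_y$. The function
\[
\Phi(y)=\int(W+C_0|D|)\,d\nu_y-W(F)
\]
is affine. By~\eqref{blocks}, if $\vartheta\le1/16$ then
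\[
\Phi(0)\le8(C_2+C_0\vartheta)|D|\le C_0|D|<E .
\]
Its slope is at least $2c_2-3/\kappa\ge c_2$. Hence for every small $\eta>0$ there is $y\le E/c_2\le T/6$ with $\Phi(y)=E-\eta$.

Give each atom $(F',\tau')$ of $\nu_y$ the energy
\[
e'=W(F')+C_0|D'|+\eta ,
\]
and give each intermediate pair the mean of the energies of its descendants. This defines a laminate $\nu$ of states, with barycenter $z$ and atoms in $\cO_0$.

The laminates $\nu^\pm$ enter $\nu$ with total mass $O(E/T)$. By~\eqref{blocks},
\[
\limsup_{\eta\to0}\int\cL\,d\nu\le C^{r+1}\vartheta\,l^rE .
\]
This proves the first inequality in~\eqref{contract} for small $\vartheta$ and $\eta$. The integral in the second inequality is at most $M(F)^r+C(E/T)(CLT)^r$, and $T=\kappa l$, which gives $C_1$.
\end{proof}

From now on $r$ is fixed. Let $\cO$ be the set of barycenters of laminates with atoms in $\cO_0$. Put $U=M^r+2C_1\cL$ on $\cO_0$, and for $z\in\cO$ define
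\[
V(z)=\inf_\nu\int\big(U(z')+|F'-F|\big)\,d\nu(z'),
\]
where $\nu$ ranges over the laminates with barycenter $z$ and atoms in $\cO_0$.

\begin{Lemma}\label{value}
The set $\cO$ is open, and $V$ is upper semicontinuous with $V\ge M^r$. For all $z\in\cO$ and $\eta>0$ there is a laminate $\nu$ with barycenter $z$ and atoms in $\cO_0$ such that
\[
\int\big(V(z')+|F'-F|\big)\,d\nu<V(z)+\eta,\qquad\int(|D|+|E|)\,d\nu<\eta .
\]
\end{Lemma}
\begin{proof}
Given a laminate with barycenter $z$ and another state $\tilde z$, replace every state $(AF,\tau',e')$ in its construction by
\[
\big(A\tilde F,\ \tau'+(\det A)(\tilde\tau-\tau),\ e'+\tilde e-e\big).
\]
This is a laminate with barycenter $\tilde z$ and the same weights, and its atoms depend continuously on $\tilde z$. Openness and upper semicontinuity follow. Since $W$ is polyconvex, $M^r$ is convex along rank-one segments, whence $V\ge M^r$.

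Finally, start from an almost optimal laminate and apply Proposition~\ref{cycle} to all atoms repeatedly. By~\eqref{contract} and the triangle inequality, $\int(U+|F'-F|)\,d\nu$ does not increase, while $\int\cL\,d\nu$ is at least halved each time. It remains to note that $V\le U$ and $|D|\le E\le\cL$ on $\cO_0$.
\end{proof}

\subsubsection*{Perturbing the spacetime}

Let $\rho'[h]$ and $\sigma'[h,\varphi]$ be the linearizations of~\eqref{einstein} at $g=I$, $N=1$. For a plane wave $(h,\varphi)=w(x\cdot n)\,(P,p)$, where $P$ is symmetric with $Pn=0$ and $p\in\R$, one computes
\begin{equation}\label{wave}
16\pi\rho'=-w''\tr P,\qquad16\pi\sigma'=w''\big(P-(\tr P+2p)\Pi_n\big).
\end{equation}
Thus every pair $(\varrho,S)$, with $S$ symmetric and $Sn=0$, is the amplitude of $(\rho',\sigma')$ for some $(P,p)$.

Let $Q$ be the open unit cube centered at $0$. A \emph{cell} consists of a pair $(h,\varphi)\in C^\infty_c(Q)$ and a diffeomorphism $\chi$ of $\R^3$ which is the identity outside a compact subset of $Q$. It turns a state $z$ into the field of states
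\[
z(y)=\Big(\nabla\chi(y)^{-1}F,\ \ \frac{\tau+J\sigma'[h,\varphi](y)}{\det\nabla\chi(y)},\ \ \frac{e+J\rho'[h](y)}{\det\nabla\chi(y)}\Big),\qquad y\in Q .
\]
We give $Q$ the probability measure $dm=\det\nabla\chi\,dy$.

\begin{Lemma}\label{cell}
Let $\nu=\sum\nu_i\delta_{z_i}$ be a laminate with barycenter $z$ and atoms in $\cO_0$. There is a compact set $\mathcal K\subset\cO$ such that, for every $\eta>0$, some cell satisfies $z(y)\in\mathcal K$ for all $y$, and $z(y)=z_i$ on disjoint open sets of $m$-measure at least $\nu_i-\eta$.
\end{Lemma}
\begin{proof}
If a state splits into two others, so does every point of the segment between them. Hence all segments occurring in $\nu$ lie in $\cO$. Let $\mathcal K\subset\cO$ be a compact neighborhood of their union.

Consider first a single splitting, and put $\mu_i=\theta_iJ_i/J$. Then $\mu_1+\mu_2=1$, and the two triples
\[
\Big(-\frac{c_i}{1+c_i\cdot n},\ \ \frac{\tau_i}{J_i}-\frac\tau J,\ \ \frac{e_i}{J_i}-\frac eJ\Big)
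\]
have mean zero with respect to $\mu_1,\mu_2$. They therefore equal $t_i\,(d,S,\varrho)$, where $t_1=\mu_2$, $t_2=-\mu_1$ and $Sn=0$. Choose $(P,p)$ corresponding to $(\varrho,S)$ in~\eqref{wave}.

Take a smooth $1$-periodic function $w$ such that $t_2\le w''\le t_1$, and $w''=t_i$ on an interval of length close to $\mu_i$. Take $\zeta\in C_c^\infty(Q;[0,1])$ equal to $1$ on most of $Q$. Set
\[
\chi(y)=y+\lambda^{-1}\zeta(y)\,w'(\lambda y\cdot n)\,d,\qquad(h,\varphi)=\lambda^{-2}\zeta(y)\,w(\lambda y\cdot n)\,(P,p).
\]
With $t=\zeta w''\in[t_2,t_1]$ we have
\[
(\nabla\chi,\sigma',\rho')=(I+t\,d\otimes n,\ tS,\ t\varrho)+O(1/\lambda),
\]
where the error depends on $\zeta,w$ and the splitting, and vanishes in the interior of $\{\zeta=1\}$. For large $\lambda$ the map $\chi$ is a proper local diffeomorphism of $\R^3$, hence a diffeomorphism. The main term traces out the segment $[z_1,z_2]$, so $z(y)\in\mathcal K$. The state equals $z_i$ on an open set whose $m$-measure is close to $\mu_iJ/J_i=\theta_i$.

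For a further splitting of $z_i$, cover most of that open set by finitely many disjoint cubes, and insert in each a rescaled cell for $z_i$. The diffeomorphisms are composed, with the new one acting first, and the pairs $(h,\varphi)$ are added. The lemma follows by induction.
\end{proof}

A \emph{subsolution} consists of a background $(g,N)$ over $\Omega$ and an orientation-preserving $C^1$ diffeomorphism $\psi:\overline\B\to\overline\Omega$ such that
\[
z(X)=\big(F,\ J\,\sigma[g,N]\circ\psi,\ J\,\rho[g]\circ\psi\big)\in\cO\qquad\text{for all }X\in\overline\B .
\]
By~\eqref{sub}, $(g_0,N_0,\psi_0)$ is a subsolution. For any subsolution $z$ is continuous on $\overline\B$, so $V(z)$ is bounded.

\begin{Proposition}\label{step}
Given a subsolution $(g,N,\psi)$ and $\eta>0$, there is a subsolution $(\tilde g,\tilde N,\tilde\psi)$ which agrees with it outside compact subsets of $\Omega$ and $\B$ and satisfies
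\begin{gather*}
\|\tilde g-g\|_{C^1}+\|\tilde N-N\|_{C^1}+\|\tilde\psi-\psi\|_{C^0}<\eta,\\
\int_\B\big(V(\tilde z)+|\tilde F-F|\big)\,dX<\int_\B V(z)\,dX+\eta,\qquad\int_\B(|\tilde D|+|\tilde E|)\,dX<\eta .
\end{gather*}
\end{Proposition}
\begin{proof}
Let $\eta'>0$, let $x_0=\psi(X_0)\in\Omega$ be a Lebesgue point of $V(z\circ\psi^{-1})$, and put $z_0=z(X_0)$. The functions $V$, $|F|$, $|D|$ and $|E|$ are bounded on compact subsets of $\cO$. So Lemmas~\ref{value} and~\ref{cell} provide a cell whose field $z_0(y)$ takes values in a compact subset of $\cO$ and satisfies
\begin{equation}\label{model}
\int_Q\big(V(z_0(y))+|F_0(y)-F(X_0)|\big)\,dm<V(z_0)+\eta',\qquad\int_Q(|D|+|E|)(z_0(y))\,dm<\eta' .
\end{equation}
Here $F_0(y)$ is the first component of $z_0(y)$.

Let $A=g(x_0)^{1/2}$, $y=A(x-x_0)/\delta$ and $Q_\delta=\{x:y\in Q\}$. Define
\[
\tilde g=g+\delta^2A\,h(y)A,\qquad\tilde N=N+\delta^2N(x_0)\,\varphi(y),\qquad
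\tilde\psi^{-1}(x)=\psi^{-1}\big(x_0+\delta A^{-1}\chi(y)\big).
\]
As $\delta\to0$, the changes in $(g,N)$ tend to zero in $C^1$ and remain bounded in $C^2$, and $\tilde\psi\to\psi$ uniformly.

The expressions~\eqref{einstein} are linear in the second derivatives, and $(g,N)$ is $C^2$ near $x_0$. Therefore, uniformly on $Q_\delta$,
\[
\rho[\tilde g]-\rho[g](x_0)-\rho'[h](y)\to0,\qquad\sigma[\tilde g,\tilde N]-\sigma[g,N](x_0)-\sigma'[h,\varphi](y)\to0 .
\]
Similarly $\tilde F\circ\tilde\psi^{-1}-\nabla\chi(y)^{-1}F(X_0)\to0$. Thus $\tilde z\circ\tilde\psi^{-1}$, as a function of $y$, converges uniformly to $z_0(y)$. In particular it takes values in $\cO$ for small $\delta$.

In the variable $y$, normalized Lebesgue measure on $\tilde\psi^{-1}(Q_\delta)=\psi^{-1}(Q_\delta)$ has a density converging uniformly to $\det\nabla\chi$. We now use~\eqref{model}, the upper semicontinuity of $V$ and the choice of $x_0$. For all small $\delta$, the means of
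\[
V(\tilde z)+|\tilde F-F|-V(z)\qquad\text{and}\qquad|\tilde D|+|\tilde E|
\]
over $\psi^{-1}(Q_\delta)$ are less than $\eta'$.

The parallelepipeds $Q_\delta$ have bounded eccentricity. By Vitali's covering theorem, finitely many of them, disjoint and compactly contained in $\Omega$, cover $\Omega$ up to a set of arbitrarily small measure. Make the modification in each. Since $|D|+|E|$ is bounded on the uncovered set, the result follows for small $\eta'$.
\end{proof}

\subsubsection*{Passage to the limit}

Carry out the preceding construction with an exponent $r_1$ in place of $r$, where $r_1$ is large in terms of $r$ and $K$. Starting from $(g_0,N_0,\psi_0)$, apply Proposition~\ref{step} repeatedly with errors $2^{-i-1}\eta$, $i\ge1$. We may assume $\eta$ so small that the metrics and lapses stay uniformly positive on $\overline\Omega$.

We obtain subsolutions $(g_i,N_i,\psi_i)$ which converge in $C^1\times C^1\times C^0$ to a triple $(g,N,\psi)$. This triple has the required exterior, boundary values and distance from the background. Since $V\ge M^{r_1}$,
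\[
\sup_i\int_\B M(F_i)^{r_1}dX<\infty,\qquad\sum_i\|F_{i+1}-F_i\|_{L^1}<\infty,\qquad\|D_i\|_{L^1}+\|E_i\|_{L^1}\to0 .
\]
Hence $F_i\to F=g(\psi)^{1/2}\nabla\psi$ in $L^1$ and almost everywhere. By Fatou's lemma and Lemma~\ref{basic}(iii), $J>0$ a.e.\ and $M(F)\in L^{r_1}$.

If $r_1$ is large enough, Lemma~\ref{basic}(iii) also shows that $\psi_i$ and $\psi_i^{-1}$ are bounded in $W^{1,r}$. As $r>3$, the inverses are equicontinuous. So $\psi$ is a homeomorphism of $\overline\B$ onto $\overline\Omega$, and $\psi,\psi^{-1}\in W^{1,r}$. Likewise the functions $(W(F)/J)\circ\psi^{-1}$ and $\hat\sigma(F)\circ\psi^{-1}$ belong to $L^r(\Omega)$.

By uniform integrability, $e_i\to W(F)$ and $\tau_i\to\hat\tau(F)$ in $L^1(\B)$. If continuous functions $\phi_i$ converge uniformly to $\phi$, the change of variables formula gives
\[
\int_{\R^3}\rho[g_i]\,\phi_i\,d\mathrm{vol}_{g_i}=\int_\B e_i\,\phi_i(\psi_i)\,dX\ \longrightarrow\ \int_\B W(F)\,\phi(\psi)\,dX=\int_\Omega\frac{W(F)}J\circ\psi^{-1}\ \phi\,d\mathrm{vol}_g .
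\]
The same argument applies to $\sigma[g_i,N_i]$, with limit $\hat\sigma(F)\circ\psi^{-1}$.

On the other hand, $\rho[g_i]\to\rho[g]$ and $\sigma[g_i,N_i]\to\sigma[g,N]$ as distributions on $\R^3$. This proves~\eqref{const}, and shows that $\rho[g]$ and $\sigma[g,N]$ have no part concentrated on $\partial\Omega$. Every $(g_i,N_i)$ satisfies~\eqref{equil}, and the Christoffel symbols and $dN_i$ converge uniformly. Hence~\eqref{equil} holds in the limit, and Theorem~\ref{T1} is proved.\qed

\subsection{Proof of Theorem~\ref{T2}}

Let $(g_*,N_*)$ be Schwarzschild's constant-density star of mass $\cC$ and areal radius $1$, see~\cite[Sec.~6.2]{Wald}. In isotropic coordinates it is $C^1$ and piecewise smooth, so it is a background over $\Omega=\{|x|<a\}$. Its density $\rho_*$ is a positive constant, and $\sigma_*=-p_*I$ with $p_*\ge0$ and
\[
\max\frac{p_*}{\rho_*}=\frac{1-\sqrt{1-2\cC}}{3\sqrt{1-2\cC}-1}.
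\]
The hypothesis on $\cC$ says exactly that this number is less than $s$. We can therefore fix $\eta>0$ such that
\begin{equation}\label{margin}
\rho_*>\frac{p_*+\eta}s+\sqrt3\,C_0\,\eta\qquad\text{on }\overline\Omega .
\end{equation}

By the theorem of Dacorogna and Moser~\cite{DM}, there is an orientation-preserving diffeomorphism $\psi_1:\overline\B\to\overline\Omega$ whose Jacobian with respect to $g_*$ is
\[
J_1=b\,(p_*\circ\psi_1+\eta)^{-1/(1+s)},
\]
where the constant $b>0$ is determined by the volume of $\B$. Let $F_1$ be its deformation gradient with respect to $g_*$.

Let $c_1=\lim_{z\to0}z^s\Gamma(z)$. By convexity, $z^{s+1}\Gamma'(z)\to-sc_1$. Define $\lambda$ and $R$ by
\[
\lambda^{1+3s}=sc_1\,b^{-1-s}\eps^2,\qquad R=\lambda\eps .
\]
Take the background $(R^2g_*,N_*)$ and the deformation $\psi_0(X)=\psi_1(X/\eps)$ of $\eps\B$. Then
\[
R^2\rho_0=\rho_*,\qquad R^2\sigma_0=-p_*I,\qquad F_0=\lambda F_1,\qquad R^2\,sc_1J_0^{-1-s}=p_*+\eta .
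\]
As $\eps\to0$ we have $\lambda\to0$. So $u$, $v$ and $\tau^0$ remain bounded at $F_0$, while $\Gamma(J_0)\to\infty$. It follows that, uniformly,
\[
R^2\,\frac{W(F_0)}{J_0}\to\frac{p_*+\eta}s,\qquad R^2\,\hat\sigma(F_0)\to-(p_*+\eta)I .
\]
By~\eqref{margin}, inequality~\eqref{sub} multiplied by $R^2$ holds with a margin that is uniform for small $\eps$.

Now take a $\delta$-exterior. Extend its difference from $(g_*,N_*)$ into $\Omega$ as a $C^2$ pair whose $C^2(\overline\Omega)$ norm is at most a fixed multiple of $\delta$. Adding this to $(g_*,N_*)$ gives a background with the prescribed exterior. Repeat the computation with this background and the same $\psi_1$, $\lambda$ and $R$. The quantities $R^2\rho_0$, $R^2\sigma_0$ and the two limits above change by amounts that tend to zero with $\delta$. Hence~\eqref{sub} holds for all small $\delta$ and $\eps$, and Theorem~\ref{T1} applies.\qed

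\subsection{Proof of Theorem~\ref{T3}}

We use the main theorem of~\cite{ABS}, in the following form. Let $\Omega_*$ be a bounded connected domain with smooth boundary. Let it consist of a smooth material that is stress-free in the relaxed state, with a positive definite elasticity tensor and constant energy density $\rho_*>0$ there. Fix $p>3$. For all small values of the gravitational constant $G$ there is an asymptotically flat static solution of the Einstein-elastic equations. As $G\to0$, its deformation $\phi_G$ tends to the identity in $W^{2,p}(\Omega_*)$, and in harmonic gauge its metric and lapse tend to the flat ones in a weighted $W^{2,p}$ space.

Apply this result to $\Omega_*=\psi_*(\B)$ and an auxiliary material with
\[
\rho_*>\max_{\overline\B}\Big(\frac{W(\nabla\psi_*)}{\det\nabla\psi_*}+C_0\,|\hat\sigma(\nabla\psi_*)|\Big).
\]
The energy density and stress of the auxiliary body are H\"older continuous up to its boundary, and they converge uniformly to $\rho_*$ and $0$. By interior Schauder estimates for the equations in harmonic gauge, the metric and lapse are $C^2$ inside the body. Therefore~\eqref{sub} holds for $\phi_G\circ\psi_*$ when $G$ is small.

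Dilating the spacetime and the reference body by $\eps=\sqrt G$ restores $G=1$, without changing densities, stresses or deformation gradients. We obtain a background and a deformation of $\eps\B$ satisfying~\eqref{sub}. Theorem~\ref{T1} completes the proof.\qed

\end{document}
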